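\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Optimal monogamy and polygamy relations]{Optimal monogamy and polygamy
relations for multiqubit bipartitions and estimates of concurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard monogamy and polygamy relations compare the concurrence between one
qubit and the others with two-qubit quantities. We give optimal relations of
this kind for a bipartition $A_1\cdots A_m|B_1\cdots B_n$ of qubits, $m\le n$.
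Let $C$ be the concurrence across the bipartition, and let $x_1\ge\dots\ge x_m$
be the row sums of the matrix $(C^2_{A_iB_j})$. The first part of the paper
contains three results:
\begin{enumerate}[label={\bf(\roman*)}]
\item every state satisfies $C^2\ge x_1+\frac12x_2+\dots+2^{1-m}x_m$, and no
convex function of the $x_i$ gives a better bound;
\item for $m\ge2$, the $\alpha$th power of concurrence is monogamous across the
bipartition exactly when $\alpha\ge2\ln m/\ln(2-2^{1-m})$;
\item for pure states, $C^2$ is at most the sum of the squared concurrences of
assistance of the pairs $A_iB_j$.
\end{enumerate}

The second part finds all convex monogamy relations for a block of two qubits.
They all follow from $C^2\ge\frac12(y+\Delta)$, where $y$ is the sum of the
entries of the matrix and $\Delta$ is its largest row or column sum. These
results strengthen the estimates of Cao, Jing, Misra and Wang and the recent
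uniform bound of Dong, Zhang, Song, Ye and Wang.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Entanglement is the resource behind many protocols of quantum information, and
there are limits on how it can be shared. These limits are known as monogamy.
For the concurrence $C$ of qubits $A,B_1,\dots,B_n$ they take the form
\begin{equation}\label{e:OV}
C^2_{A|B_1\cdots B_n}\ge\sum_{j=1}^nC^2_{AB_j}.
\end{equation}
Coffman, Kundu and Wootters \cite{CKW} proved this for three qubits, and Osborne
and Verstraete \cite{OV} for any number. The dual property is called polygamy.
Gour, Bandyopadhyay and Sanders \cite{GBS} showed that pure states satisfy
\begin{equation}\label{e:GBS}
C^2_{A|B_1\cdots B_n}\le\sum_{j=1}^nC^2_{aAB_j},
\end{equation}
where $C_a$ is the concurrence of assistance (CoA).

Many weighted relations for other powers of $C$ have been derived from
\eqref{e:OV} and \eqref{e:GBS} by estimating the function $(1+t)^x$; see
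\cite{CJMW,CJMW2,WG} and their references. None of them can be stronger than the
corresponding power of the inequality it starts from. Moreover, $W$-class states
give equality in both \eqref{e:OV} and \eqref{e:GBS}, for any prescribed
pairwise values whose squares sum to at most $1$. So with one qubit as the
focus, pairwise data leave no room for improvement.

This changes when the focus is a block of qubits, a case posed as an open
problem in \cite{OV}. Consider a state of $X|Y$ with $X=A_1\cdots A_m$,
$Y=B_1\cdots B_n$ and $m\le n$. Throughout the paper we write
\begin{equation}\label{e:notation}
t_{ij}=C^2_{A_iB_j},\qquad x_i=\sum_jt_{ij},\qquad z_j=\sum_it_{ij},\qquad
y=\sum_{i,j}t_{ij}.
\end{equation}
Blocks with marginals of rank two were treated by Bai, Ye and Wang \cite{BYW}.
For general pure states, Zhu and Fei \cite{ZF} bounded $C_{A_1A_2|Y}$ from both
sides using the triangle inequalities for the linear entropy. Their bounds were
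extended to the $\omega$th power, $0\le\omega\le2$, and refined in
\cite{JFL,JF,CJW} and by Cao, Jing, Misra and Wang \cite[Thm.~4.5]{CJMW}. The
closest earlier result is due to Dong, Zhang, Song, Ye and Wang
\cite[Thm.~1]{DZSYW}. In our normalization it says that every state satisfies
\begin{equation}\label{e:Dong}
C^2_{X|Y}\ge\frac{2-2^{1-m}}{m}\,y .
\end{equation}
For mixed states this is the best bound that depends on $y$ alone. A parallel
result for the entanglement of formation is given in \cite{DASYW}.

In this paper we take into account how $y$ is distributed among the qubits. With
$x_1\ge\dots\ge x_m$ we prove
\begin{equation}\label{e:main1}
C^2_{X|Y}\ge x_1+\tfrac12x_2+\tfrac14x_3+\dots+2^{1-m}x_m .
\end{equation}
This contains both \eqref{e:OV} and \eqref{e:Dong}, and it is strictly stronger
than \eqref{e:Dong} unless all $x_i$ are equal. For $m=2$, the partition studied
in \cite{ZF,CJMW}, we go further and prove
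\begin{equation}\label{e:main2}
C^2_{A_1A_2|Y}\ge\tfrac12(y+\Delta),\qquad
\Delta=\max\{x_1,x_2,z_1,\dots,z_n\}.
\end{equation}
The right side of \eqref{e:main1} is the largest valid convex function of the
$x_i$. The right side of \eqref{e:main2} is the largest valid convex function of
the whole matrix $(t_{ij})$.

The paper proceeds as follows. Section \ref{s:mono} proves \eqref{e:main1} from
a tripartite inequality in which only one party has to be a qubit, and it
determines the monogamy exponent of every bipartition. Section \ref{s:poly}
gives the matching polygamy relation. Section \ref{s:two} establishes two
spectral inequalities, derives \eqref{e:main2}, and compares the resulting
estimates with earlier ones.

\section{\textbf{Optimal monogamy relations for arbitrary bipartitions}}
\label{s:mono}

All Hilbert spaces are finite-dimensional. The concurrence of a pure state is
$C(|\psi\rangle_{UV})=\sqrt{2(1-\Tr\rho_U^2)}$ \cite{RBCHM}. For a mixed state,
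$C$ and $C_a$ are the minimum and the maximum of $\sum_kp_kC(|\psi_k\rangle)$
over all pure-state decompositions. In particular $C$ is convex. We write
$C_{U|V}$ for the concurrence of the reduced state on $UV$, and $\|\cdot\|_1$,
$\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

We start with a standard reduction to pure states (cf.\ \cite{DZSYW}).

\begin{lem}\label{l:mixed}
Let $w_e\ge0$, where each index $e$ is a pair of disjoint subsystems of $XY$. If
$C^2_{X|Y}\ge\sum_ew_eC_e^2$ holds for all pure states of $XY$, then it holds
for all states.
\end{lem}

\begin{proof}
Take a decomposition $\rho=\sum_kp_k|\psi_k\rangle\langle\psi_k|$ that is
optimal for $C_{X|Y}$. By convexity of each $C_e$ and the triangle inequality,
\[
\Big(\sum_ew_eC_e^2(\rho)\Big)^{1/2}
\le\sum_kp_k\Big(\sum_ew_eC_e^2(\psi_k)\Big)^{1/2}
\le\sum_kp_kC_{X|Y}(\psi_k)=C_{X|Y}(\rho).\qedhere
\]
\end{proof}

Thus \eqref{e:OV} holds for mixed states, and $x_i,z_j\le1$ for every state.

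As in \cite{KW,OV}, we bound a concurrence by measuring the purifying system.
Let $|\psi\rangle_{UVZ}$ be pure and measure $Z$ in an orthonormal basis.
Suppose that outcome $j$ has probability $p_j$ and leaves $U$ in the state
$\rho_{U|j}$. The outcomes give a pure-state decomposition of $\rho_{UV}$, so
the Cauchy--Schwarz inequality yields
\begin{equation}\label{e:meas}
C^2_{U|V}\le2\Big(1-\sum_jp_j\Tr\rho_{U|j}^2\Big).
\end{equation}
If $U$ is a qubit and $r_j$ is the Bloch vector of $\rho_{U|j}$, this reads
\begin{equation}\label{e:measq}
1-C^2_{U|V}\ge\sum_jp_j|r_j|^2 .
\end{equation}

\begin{lem}\label{l:trace}
Let $|\psi\rangle_{QZV}$ be a pure state, where $Q$ is a qubit with Bloch vector
$a$. For a unit vector $u\in\mathbb R^3$ put
$R_u=\Tr_Q[(u\cdot\sigma\otimes I)\rho_{QZ}]$. Then
\[
1-C^2_{Q|V}\ge\|R_u\|_1^2+|a|^2-(a\cdot u)^2 .
\]
\end{lem}

\begin{proof}
Measure $Z$ in an eigenbasis of $R_u$. The eigenvalues of $R_u$ are the numbers
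$p_j\,u\cdot r_j$, so
\[
\sum_jp_j(u\cdot r_j)^2\ge\Big(\sum_jp_j|u\cdot r_j|\Big)^2=\|R_u\|_1^2 .
\]
Since $\sum_jp_jr_j=a$, the components of the $r_j$ orthogonal to $u$ have mean
square at least $|a|^2-(a\cdot u)^2$. Add the two bounds and use
\eqref{e:measq}.
\end{proof}

Monogamy of $C^2$ fails beyond qubits \cite{Ou}. The next lemma shows that half
of one term survives as soon as one partner is a qubit.

\begin{lem}\label{l:half}
Let $Q$ be a qubit, and let $Z$ and $V$ have any dimensions. Every state of
$QZV$ satisfies
\begin{equation}\label{e:half}
C^2_{QZ|V}\ge C^2_{Q|V}+\tfrac12C^2_{Z|V}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{l:mixed} we may assume that the state is pure. Choose axes in
which the Bloch vector of $Q$ is $(0,0,a)$, and write
\[
\rho_{QZ}=\tfrac12\Big(I\otimes R_0+\sum_{k=1}^3\sigma_k\otimes R_k\Big),
\qquad\Tr R_1=\Tr R_2=0,\quad\Tr R_3=a .
\]
Then
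\begin{equation}\label{e:split}
C^2_{QZ|V}=\big(1-\|R_0\|_2^2-\|R_1\|_2^2\big)
+\big(1-\|R_2\|_2^2-\|R_3\|_2^2\big).
\end{equation}
Measuring $\sigma_1$ on $Q$ leaves $Z$ in the states $R_0\pm R_1$, each with
probability $\frac12$. By \eqref{e:meas}, the first bracket is at least
$\frac12C^2_{Z|V}$.

A Hermitian matrix $H$ with positive and negative parts $H_\pm$ satisfies
\[
\|H\|_2^2\le(\Tr H_+)^2+(\Tr H_-)^2=\tfrac12\big(\|H\|_1^2+(\Tr H)^2\big).
\]
Together with Lemma \ref{l:trace} for the second and third axes, this gives
\[
\|R_2\|_2^2+\|R_3\|_2^2
\le\tfrac12\big(\|R_2\|_1^2+a^2\big)+\tfrac12\|R_3\|_1^2\le1-C^2_{Q|V}.
\]
So the second bracket in \eqref{e:split} is at least $C^2_{Q|V}$.
\end{proof}

Removing one qubit at a time, from either block, gives a family of weighted
monogamy relations.

\begin{thm}\label{t:order}
Let $N$ qubits be divided into blocks $X$ and $Y$, and list them in any order as
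$Q_1,\dots,Q_N$. Let $d_k$ be the sum of $C^2_{Q_kQ_l}$ over all $l>k$ such that
$Q_k$ and $Q_l$ lie in different blocks. Then every state satisfies
\[
C^2_{X|Y}\ge\sum_{k=1}^N2^{1-k}d_k .
\]
\end{thm}

\begin{proof}
We argue by induction on $N$. If a block is empty, both sides vanish. Otherwise
we may assume by symmetry that $X=Q_1Z$. Lemma \ref{l:half} and \eqref{e:OV}
give $C^2_{X|Y}\ge d_1+\frac12C^2_{Z|Y}$. Now apply the induction hypothesis to
$\rho_{ZY}$.
\end{proof}

We return to the notation \eqref{e:notation}, with $m\le n$. A \emph{Bell
configuration} is a product of $k\ge0$ Bell pairs, each joining some $A_i$ to
some $B_j$, with all other qubits in the state $|0\rangle$. It has $t_{ij}=1$ on
these pairs, $t_{ij}=0$ elsewhere, and
\[
C^2_{X|Y}=f(k):=2-2^{1-k}.
\]
For $x\in[0,1]^m$ with decreasing rearrangement $x^\downarrow$, put
$L(x)=\sum_i2^{1-i}x_i^\downarrow$. This is the Lov\'asz extension \cite{Lov} of
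the set function $S\mapsto f(|S|)$. It is convex, being the maximum of
$\sum_i2^{1-i}x_{\pi(i)}$ over all permutations $\pi$.

\begin{thm}\label{t:rows}
Every state of $X|Y$ satisfies $C^2_{X|Y}\ge L(x)$. Moreover, the following are
equivalent for a convex function $F$ on $[0,1]^m$:
\begin{enumerate}[label={\bf(\alph*)}]
\item $C^2_{X|Y}\ge F(x)$ for all states;
\item $C^2_{X|Y}\ge F(x)$ for all Bell configurations;
\item $F\le L$.
\end{enumerate}
\end{thm}

\begin{proof}
In Theorem \ref{t:order}, list the qubits $A_i$ first, in decreasing order of
$x_i$. This proves $C^2_{X|Y}\ge L(x)$, and hence (c)$\Rightarrow$(a). Clearly
(a)$\Rightarrow$(b).

Assume (b) and let $x\in[0,1]^m$. Put $x^\downarrow_0=1$ and
$x^\downarrow_{m+1}=0$. Fix an ordering that sorts $x$, and let $\mathbf 1_k$ be
the indicator vector of its first $k$ positions. Then
$x=\sum_{k=0}^m(x^\downarrow_k-x^\downarrow_{k+1})\mathbf 1_k$ is a convex
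combination. As $m\le n$, each $\mathbf 1_k$ comes from a Bell configuration
with $k$ pairs. Therefore
\[
F(x)\le\sum_{k=0}^m(x^\downarrow_k-x^\downarrow_{k+1})f(k)
=\sum_{i=1}^m\big(f(i)-f(i-1)\big)x^\downarrow_i=L(x).\qedhere
\]
\end{proof}

{\bf Comparison of the monogamy relations.} Let $x_1\ge\dots\ge x_m$. For
$1\le k\le m$, Chebyshev's sum identity gives
\[
L(x)-\frac{f(k)}k\sum_{i\le k}x_i
=\frac1k\sum_{i<l\le k}(2^{1-i}-2^{1-l})(x_i-x_l)+\sum_{i>k}2^{1-i}x_i\ge0 .
\]
Hence, for every $\alpha>0$,
\begin{equation}\label{e:chain}
C^\alpha_{X|Y}\ge L(x)^{\alpha/2}
\ge\max_{k\le m}\Big(\frac{f(k)}k\sum_{i\le k}x_i\Big)^{\alpha/2}
\ge\Big(\frac{f(m)}m\,y\Big)^{\alpha/2}.
\end{equation}
The last term is the bound \eqref{e:Dong}. The third is the best that
\eqref{e:Dong} gives when qubits of $X$ may be discarded first. The second
inequality is strict unless all nonzero $x_i$ are equal. For $m=1$ the bound is
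$x_1^{\alpha/2}$, which is at least the right side of \cite[Cor.~2.4]{CJMW}.

Theorem \ref{t:rows} also decides which powers of concurrence are monogamous
without weights.

\begin{cor}\label{c:exp}
Let $2\le m\le n$ and $\alpha>0$. The relation
$C^\alpha_{X|Y}\ge\sum_{i,j}C^\alpha_{A_iB_j}$ holds for all states if and only
if
\[
\alpha\ge\gamma_m:=\frac{2\ln m}{\ln(2-2^{1-m})}.
\]
\end{cor}

\begin{proof}
A configuration of $m$ Bell pairs requires $f(m)^{\alpha/2}\ge m$, that is,
$\alpha\ge\gamma_m$.

Conversely, let $p=\alpha/2\ge\gamma_m/2$. Then $p>1$, because $f(m)<2\le m$.
For real $k\ge1$,
\[
\frac{d\ln f(k)}{d\ln k}=\frac{k\ln2}{2^k-1}
\]
is decreasing. So $\ln f(k)$ is a concave function of $\ln k$ that vanishes at
$k=1$. It follows that $\ln f(k)\ge(2/\gamma_m)\ln k$, and thus
$f(k)\ge k^{1/p}$, for $1\le k\le m$. The convex function
$F(x)=(\sum_ix_i^p)^{1/p}$ therefore satisfies Theorem \ref{t:rows}(b). We
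conclude that $C^\alpha_{X|Y}\ge\sum_ix_i^p\ge\sum_{i,j}t_{ij}^p$.
\end{proof}

For instance $\gamma_2\approx3.42$. No finite exponent follows from the third
term of \eqref{e:chain}, which for $m=2$ allows $C^2_{X|Y}=1$ with
$x=(1,\frac13)$.

\begin{exmp}\label{ex:sharp}
Let $0\le k<m$. Let $|\psi\rangle$ consist of Bell pairs
$(|00\rangle+|11\rangle)/\sqrt2$ on $A_1B_1,\dots,A_kB_k$, the state
$\cos\theta|00\rangle+\sin\theta|11\rangle$ on $A_{k+1}B_{k+1}$, and $|0\rangle$
elsewhere. With $s=\sin^22\theta$ we have $C^2_{X|Y}(\psi)=f(k)+2^{-k}s$.
Following \cite{DZSYW}, mix it with a product state:
\[
\rho=p|\psi\rangle\langle\psi|+(1-p)|0\cdots0\rangle\langle0\cdots0| .
\]
Wootters' formula \cite{Woo} gives $x=p^2(1,\dots,1,s,0,\dots,0)$ with $k$ ones.
By convexity $C^2_{X|Y}(\rho)\le p^2C^2_{X|Y}(\psi)=L(x)$, so Theorem
\ref{t:rows} holds with equality.

For $m=2$ and $k=1$ these states realize every pair $1\ge x_1\ge x_2\ge0$. Thus
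$x_1+\frac12x_2$ is the exact minimum of $C^2_{X|Y}$ over all states with the
given row sums. At $x=(1,\frac13)$ this minimum is $\frac76$, while \eqref{e:OV}
and \eqref{e:Dong} both give $1$.
\end{exmp}

\section{\textbf{Optimal polygamy relations for arbitrary bipartitions}}
\label{s:poly}

We now turn to upper bounds. The argument is short and uses a known tool, the
distribution of singlets in two copies of a state. It underlies the shadow
inequalities of Rains \cite{Rai}; see also \cite{Mil}.

For two qubits $A$ and $B$, the spin-flipped state is
\[
\tilde\rho=(\sigma_2\otimes\sigma_2)\rho^*(\sigma_2\otimes\sigma_2)
=I-\rho_A\otimes I-I\otimes\rho_B+\rho ,
\]
and $C_a(\rho)=\Tr\sqrt{\rho^{1/2}\tilde\rho\rho^{1/2}}$ \cite{LVE}. As in
\cite{GBS}, this gives
\begin{equation}\label{e:coa}
C^2_{aAB}\ge\Tr(\rho\tilde\rho)=1-\Tr\rho_A^2-\Tr\rho_B^2+\Tr\rho_{AB}^2 .
\end{equation}

\begin{thm}\label{t:poly}
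Every pure state of $X|Y$ satisfies
\begin{equation}\label{e:poly}
C^2_{X|Y}\le\sum_{i,j}\Tr\big(\rho_{A_iB_j}\tilde\rho_{A_iB_j}\big)
\le\sum_{i,j}C^2_{aA_iB_j}.
\end{equation}
A relation $C^2_{X|Y}\le\sum_{i,j}w_{ij}C^2_{aA_iB_j}$ holds for all pure states
if and only if all $w_{ij}\ge1$.
\end{thm}

\begin{proof}
On $|\psi\rangle\otimes|\psi\rangle$, measure for each qubit the operator that
swaps its two copies. These operators commute and have eigenvalues $\pm1$. Let
$J$ be the random set of qubits with outcome $-1$. For every set $Z$ of qubits,
\[
\mathbb E\,(-1)^{|J\cap Z|}=\Tr\rho_Z^2 .
\]
Taking $Z=XY$ shows that $|J|$ is even with probability one. Taking $Z=X$ gives
$C^2_{X|Y}=4\Pr(|J\cap X|\text{ is odd})$. Taking $Z=A_i$, $B_j$, $A_iB_j$ and
using \eqref{e:coa} gives
$\Tr(\rho_{A_iB_j}\tilde\rho_{A_iB_j})=4\Pr(A_i,B_j\in J)$.

If $|J\cap X|$ is odd, so is $|J\cap Y|$, and then $J$ contains some pair
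$A_i,B_j$. The union bound proves the first inequality in \eqref{e:poly}. The
second is \eqref{e:coa}.

For the last claim, take a single Bell pair on $A_iB_j$. Every other pair across
the bipartition contains a qubit in a pure state, so its CoA is zero. This
forces $w_{ij}\ge1$.
\end{proof}

{\bf Comparison of the polygamy relations.} For $m=1$, Theorem \ref{t:poly} is
\eqref{e:GBS}, whose powers are at least as tight as
\cite[Cors.~3.4 and 4.4]{CJMW}. For $m=2$ it removes the term $2C^2_{aA_1A_2}$
from the upper bound of \cite[Thm.~2]{ZF}. Only pairs that cross the bipartition
are needed.

\section{\textbf{Optimal estimates of concurrence for a two-qubit block}}
\label{s:two}

From now on $X=A_1A_2$ and $n\ge2$. Let
$\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$ be the eigenvalues of $\rho_X$,
and put
\[
v=\lambda_1-\lambda_2+\lambda_3-\lambda_4\ge0 .
\]
We bound a single column sum $z_j$ and the total sum $y$ in terms of $v$. The
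two dependences on $v$ cancel when the bounds are added.

\subsection{\textbf{Two spectral inequalities}}

\begin{lem}\label{l:column}
Let $Q$ be a qubit. Every state of $XQ$ satisfies $C^2_{X|Q}\le1-v^2$.
\end{lem}

\begin{proof}
Purify the state by a system $Z$ of dimension at least $3$. Then
$\rho_{QZ}=\sum_{k=1}^4\lambda_k|\phi_k\rangle\langle\phi_k|$ with orthonormal
vectors $\phi_k\in\mathbb C^2\otimes\mathcal H_Z$. For an orthonormal basis
$\{e_j\}$ of $\mathcal H_Z$ and unit vectors $h_j\in\mathbb C^2$, put
\[
W=\sum_j\big(2|h_j\rangle\langle h_j|-I\big)\otimes|e_j\rangle\langle e_j|,
\qquad w_k=\langle\phi_k|W|\phi_k\rangle\in[-1,1].
\]
Measuring $Z$ in this basis and using \eqref{e:measq}, we get
\[
\sum_k\lambda_kw_k=\Tr(\rho_{QZ}W)\le\sum_jp_j|r_j|\le\sqrt{1-C^2_{X|Q}}\,.
\]
It suffices to choose $W$ so that
\begin{equation}\label{e:goal}
w_1=1,\qquad w_2+w_3\ge0 ,
\end{equation}
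for then
\[
\sum_k\lambda_kw_k
=\lambda_1+(\lambda_2-\lambda_3)w_2+\lambda_3(w_2+w_3)+\lambda_4w_4\ge v .
\]

Choose a two-dimensional subspace $E\subset\mathcal H_Z$ with
$\phi_1\in\mathbb C^2\otimes E$, and let $\Pi$ be the projection onto
$\mathbb C^2\otimes E$. Take an orthonormal basis $g_1,g_2$ of
$\spn\{\phi_2,\phi_3\}$ that diagonalizes the compression of $\Pi$, with
eigenvalues $s_1\ge s_2$. The vectors $\phi_1,\Pi g_1,\Pi g_2$ are mutually
orthogonal. So we can write
\[
g_k=\sqrt{s_k}\,\eta_k+\sqrt{1-s_k}\,\xi_k\qquad(k=1,2),
\]
where $\phi_1,\eta_1,\eta_2$ are orthonormal in $\mathbb C^2\otimes E$ and
$\xi_1,\xi_2$ are unit vectors in $\mathbb C^2\otimes E^\perp$. Let $\zeta$
complete $\phi_1,\eta_1,\eta_2$ to an orthonormal basis of
$\mathbb C^2\otimes E$.

On $E$ we use the basis with which Walgate, Short, Hardy and Vedral
\cite{WSHV} distinguish two orthogonal states. The operator
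$M=\Tr_Q|\phi_1\rangle\langle\zeta|$ on $E$ is traceless. Its numerical range is
convex and therefore contains $0$. Hence $E$ has an orthonormal basis $e_1,e_2$
in which both diagonal entries of $M$ vanish. This means that, for $j=1,2$, the
vectors $\langle e_j|\phi_1\rangle$ and $\langle e_j|\zeta\rangle$ of
$\mathbb C^2$ are orthogonal. Choose a unit vector $h_j$ that is orthogonal to
$\langle e_j|\zeta\rangle$ and has $\langle e_j|\phi_1\rangle$ as a multiple.

The plane $K=\spn\{h_1\otimes e_1,h_2\otimes e_2\}$ contains $\phi_1$ and is
orthogonal to $\zeta$. So $K=\spn\{\phi_1,\chi\}$ for a unit vector
$\chi\in\spn\{\eta_1,\eta_2\}$. On $\mathbb C^2\otimes E$ we have
$W=2|\phi_1\rangle\langle\phi_1|+2|\chi\rangle\langle\chi|-I$. Thus $w_1=1$ and
\begin{equation}\label{e:inside}
\sum_{k=1}^2s_k\langle\eta_k|W|\eta_k\rangle
=2\sum_{k=1}^2s_k|\langle\chi|\eta_k\rangle|^2-s_1-s_2\ge s_2-s_1 .
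\end{equation}

On $E^\perp$ take any orthonormal basis $\{e_j\}_{j\ge3}$, and choose $h_j$ so
that $\langle e_j|\xi_2\rangle$ is a multiple of it. Then $W\xi_2=\xi_2$, and
\begin{equation}\label{e:outside}
\sum_{k=1}^2(1-s_k)\langle\xi_k|W|\xi_k\rangle\ge-(1-s_1)+(1-s_2)=s_1-s_2 .
\end{equation}
Since $W$ commutes with $\Pi$, the left sides of \eqref{e:inside} and
\eqref{e:outside} add up to $\sum_k\langle g_k|W|g_k\rangle=w_2+w_3$. This
proves \eqref{e:goal}.
\end{proof}

For the second inequality we use the Bloch form
\[
\rho_X=\tfrac14\Big(I+a\cdot\sigma\otimes I+I\otimes b\cdot\sigma
+\sum_{k,l}T_{kl}\,\sigma_k\otimes\sigma_l\Big).
\]

\begin{lem}\label{l:kramers}
There is a unit vector $u\in\mathbb R^3$ with
$|a|^2-(a\cdot u)^2+|T^{\mathsf T}u|^2\le v^2$.
\end{lem}

\begin{proof}
Let $\Theta_0$ be the antiunitary spin flip
$\phi\mapsto(\sigma_2\otimes\sigma_2)\phi^*$. It satisfies $\Theta_0^2=I$, and
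conjugation by it changes the sign of every one-qubit Pauli operator. For a unit
vector $u$ put $\Theta_u=(u\cdot\sigma\otimes I)\Theta_0$. This is antiunitary
with $\Theta_u^2=-I$. Hence the form $\langle\phi|\Theta_u\phi'\rangle$ is
antisymmetric, as in Kramers' theorem.

Let $\phi_1,\dots,\phi_4$ be orthonormal eigenvectors of $\rho_X$ for
$\lambda_1,\dots,\lambda_4$. The expression
$\langle\phi_1|\Theta_u\phi_2\rangle$ is a real-linear map of $u$ from
$\mathbb R^3$ to $\mathbb C$, so it vanishes at some unit vector $u$. For this
$u$ the form vanishes on $V=\spn\{\phi_1,\phi_2\}$, so $\Theta_u$ exchanges $V$
and $V^\perp$. Consider
\[
\bar\rho=\tfrac12\big(\rho_X+\Theta_u\rho_X\Theta_u^{-1}\big).
\]
On each of $V$ and $V^\perp$, it is the average of an operator with eigenvalues
$\lambda_1,\lambda_2$ and one with eigenvalues $\lambda_3,\lambda_4$. Its
spectrum therefore lies in the interval
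$[\frac12(\lambda_2+\lambda_4),\frac12(\lambda_1+\lambda_3)]$, of length $v/2$.

On the other hand, with $a_\perp=a-(a\cdot u)u$, the Bloch form gives
\[
\bar\rho=\tfrac14(I+G),\qquad
G=a_\perp\cdot\sigma\otimes I+u\cdot\sigma\otimes(T^{\mathsf T}u)\cdot\sigma .
\]
The two terms of $G$ anticommute, so $G^2=g^2I$, where
$g=(|a_\perp|^2+|T^{\mathsf T}u|^2)^{1/2}$. As $G$ is traceless, both $(1+g)/4$
and $(1-g)/4$ are eigenvalues of $\bar\rho$. Hence $g/2\le v/2$.
\end{proof}

\begin{lem}\label{l:total}
Every pure state of $A_1A_2Y$ satisfies
\[
C^2_{A_1|Y}+C^2_{A_2|Y}\le2C^2_{X|Y}-(1-v^2).
\]
\end{lem}

\begin{proof}
Let $u_3$ be the vector of Lemma \ref{l:kramers}. Complete it to an orthonormal
basis $u_1,u_2,u_3$ with $u_2\cdot a=0$. That lemma then says
\[
v^2\ge(a\cdot u_1)^2+|T^{\mathsf T}u_3|^2 .
\]
Next apply Lemma \ref{l:trace} with $Q=A_1$, $Z=A_2$ and $u=u_1$. Here
$R_{u_1}=\frac12\big((a\cdot u_1)I+(T^{\mathsf T}u_1)\cdot\sigma\big)$ has trace
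norm at least $|T^{\mathsf T}u_1|$, so
\[
1-C^2_{A_1|Y}\ge|T^{\mathsf T}u_1|^2+|a|^2-(a\cdot u_1)^2 .
\]
Finally, measuring $u_2\cdot\sigma$ on $A_1$ leaves $A_2$ with the Bloch vectors
$b\pm T^{\mathsf T}u_2$, each with probability $\frac12$. By \eqref{e:measq},
\[
1-C^2_{A_2|Y}\ge|b|^2+|T^{\mathsf T}u_2|^2 .
\]
The right sides of these three inequalities add up to
\[
|a|^2+|b|^2+\|T\|_2^2=4\Tr\rho_X^2-1=3-2C^2_{X|Y},
\]
which proves the claim.
\end{proof}

\subsection{\textbf{Estimates of $C^\omega_{A_1A_2|B_1\cdots B_n}$}}

For a nonnegative $2\times n$ matrix $t$, let $y(t)$ be the sum of its entries
and $\Delta(t)$ its largest row or column sum. Let $\mathcal D$ be the convex
set of such matrices with $\Delta(t)\le1$. The matrix $(C^2_{A_iB_j})$ of every
state lies in $\mathcal D$.

\begin{thm}\label{t:two}
Every state of $A_1A_2|B_1\cdots B_n$ satisfies
\begin{equation}\label{e:two}
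C^2_{X|Y}\ge\tfrac12(y+\Delta).
\end{equation}
The right side is convex in $t$. Moreover, the following are equivalent for a
convex function $F$ on $\mathcal D$:
\begin{enumerate}[label={\bf(\alph*)}]
\item $C^2_{X|Y}\ge F(t)$ for all states;
\item $C^2_{X|Y}\ge F(t)$ for all Bell configurations;
\item $F\le\frac12(y+\Delta)$ on $\mathcal D$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{t:rows} gives $2C^2_{X|Y}\ge y+x_i$ for $i=1,2$. It remains to show
that $2C^2_{X|Y}\ge y+z_j$ for each $j$. By Lemma \ref{l:mixed} we may assume
that the state is pure. Then \eqref{e:OV}, together with Lemmas \ref{l:column}
and \ref{l:total}, gives
\[
z_j\le C^2_{X|B_j}\le1-v^2,\qquad
y\le C^2_{A_1|Y}+C^2_{A_2|Y}\le2C^2_{X|Y}-(1-v^2).
\]
Adding these proves \eqref{e:two}, and hence (c)$\Rightarrow$(a). The right side
of \eqref{e:two} is a maximum of linear forms, so it is convex. Clearly
(a)$\Rightarrow$(b).

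Assume (b). The Bell configurations correspond to the $0$--$1$ matrices
$M\in\mathcal D$, and $y(M)\in\{0,1,2\}$. So
\[
F(0)\le0,\qquad F(M)\le f(y(M))\le\tfrac12\big(y(M)+1\big).
\]
Let $0\ne t\in\mathcal D$ and $\Delta=\Delta(t)$. A nonnegative matrix whose row
and column sums are at most $1$ is a convex combination of $0$--$1$ matrices
with the same property \cite{Mir}. Write $t/\Delta=\sum_Mc_MM$ in this way. By
convexity,
\[
F(t)\le\Delta\sum_Mc_MF(M)+(1-\Delta)F(0)
\le\frac\Delta2\Big(\frac{y(t)}\Delta+1\Big)=\tfrac12\big(y(t)+\Delta\big).
\qedhere
\]
\end{proof}

Taking $F$ linear, we obtain all weighted monogamy relations for this partition.

\begin{cor}\label{c:linear}
The relation $C^2_{A_1A_2|Y}\ge\sum_{i,j}w_{ij}C^2_{A_iB_j}$ holds for all
states if and only if
\[
w_{ij}\le1\quad\text{for all }i,j,\qquad
w_{1j}+w_{2l}\le\tfrac32\quad\text{for all }j\ne l .
\]
\end{cor}

Theorems \ref{t:poly} and \ref{t:two} together give two-sided estimates. Put
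$\tilde x_i=\sum_jC^2_{aA_iB_j}$.

\begin{cor}\label{c:omega}
For every pure state of $A_1A_2|B_1\cdots B_n$ and every $\omega>0$,
\[
\Big(\frac{y+\Delta}2\Big)^{\omega/2}\le C^\omega_{A_1A_2|B_1\cdots B_n}
\le(\tilde x_1+\tilde x_2)^{\omega/2}.
\]
\end{cor}

{\bf Comparison of the estimates.} Let $0<\omega\le2$ and $x_1\ge x_2$. Put
$c=C^2_{A_1A_2}$ and $\tilde c=C^2_{aA_1A_2}\ge c$. In this notation,
\cite[Thm.~4.5]{CJMW} states that
\begin{equation}\label{e:old}
\max\big\{(c+x_1)^{\omega/2}-\Xi_2,\ (c+x_2)^{\omega/2}-\Xi_1,\ 0\big\}
\le C^\omega_{X|Y}\le\Xi_1+\Xi_2 ,
\end{equation}
where, by construction, $\Xi_i\ge(\tilde c+\tilde x_i)^{\omega/2}$. In
particular $\Xi_i\ge c^{\omega/2}$. Since $s\mapsto s^{\omega/2}$ is
subadditive, the left side of \eqref{e:old} is at most
\[
x_1^{\omega/2}\le\big(x_1+\tfrac12x_2\big)^{\omega/2}
\le\Big(\frac{y+\Delta}2\Big)^{\omega/2},
\]
and the right side is at least
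\[
(2\tilde c+\tilde x_1+\tilde x_2)^{\omega/2}
\ge(\tilde x_1+\tilde x_2)^{\omega/2}.
\]
So Corollary \ref{c:omega} is at least as tight as \eqref{e:old} for every pure
state. Its lower bound is strictly better when $x_2>0$, and its upper bound is
strictly better when $\tilde c>0$. The argument covers every choice of
$\Xi_i\ge(\tilde c+\tilde x_i)^{\omega/2}$, so no further refinement of $\Xi_i$
can close the gap.

\begin{exmp}\label{ex:W}
Consider a $W$-class state $\sum_k\sqrt{p_k}\,|0\cdots1_k\cdots0\rangle$ of the
qubits $A_1,A_2,B_1,\dots,B_n$, in this order. For the pair of qubits $k,l$ one
has $C^2=C_a^2=4p_kp_l$, and $C^2_{X|Y}=4(p_1+p_2)(1-p_1-p_2)$. So the upper
bound of Corollary \ref{c:omega} is exact for every $\omega$. Take
\[
W_1:\ p=\tfrac1{16}(9,4,2,1),\qquad W_2:\ p=\tfrac1{16}(4,4,6,1,1).
\]
The state $W_1$ is the one used in \cite[Ex.~4.6]{CJMW}. The matrices $t$ are
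\[
\frac1{64}\begin{pmatrix}18&9\\8&4\end{pmatrix}\qquad\text{and}\qquad
\frac1{64}\begin{pmatrix}24&4&4\\24&4&4\end{pmatrix}.
\]
The table lists the bounds on $64\,C^2_{X|Y}$, with the best ordering chosen in
Theorem \ref{t:order}.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
&\multicolumn{4}{c}{lower bounds}&exact&\multicolumn{2}{c}{upper bounds}\\
&\eqref{e:old}&\eqref{e:Dong}&Thm.~\ref{t:order}&Thm.~\ref{t:two}&value
&Thm.~\ref{t:poly}&\eqref{e:old}\\
\midrule
$W_1$&$15$&$29.25$&$33$&$33$&$39$&$39$&$111$\\
$W_2$&$0$&$48$&$54$&$56$&$64$&$64$&$96$\\
\bottomrule
\end{tabular}
\end{center}
For $W_2$, the lower bound in \eqref{e:old} vanishes for every $\omega$, and
Theorem \ref{t:two} is better than every case of Theorem \ref{t:order}.
\end{exmp}

For pure states of exactly four qubits, \cite[Thm.~2]{DZSYW} also gives a
nonconvex lower bound in terms of $y$. That bound and \eqref{e:two} are not
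comparable. The former is better for $W_1$. The latter is better for the pure
states of Example \ref{ex:sharp} with $k=1$ and $s<1$, and it holds for all $n$
and for mixed states.

\section{\textbf{Conclusion}}

We have extended the monogamy and polygamy relations for concurrence from one
qubit to a block of qubits, with optimal weights. On the monogamy side the
weights $1,\frac12,\frac14,\dots$ give the best convex bound in the row sums and
the exact monogamy exponent. On the polygamy side each pair across the
bipartition has weight one, and no other pair is needed. For a block of two
qubits, a convex monogamy relation holds for all states as soon as it holds for
products of at most two Bell pairs.

Unlike the algebraic relations in \cite{CJMW}, these results are specific to
concurrence. We do not know whether Bell configurations decide every convex
relation in the full matrix $(t_{ij})$ when $m\ge3$. The nonconvex fixed-purity
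boundary conjectured in \cite[Conj.~1]{DZSYW} is also not settled here.

\end{document}
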